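\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\RR}{\mathcal R}
\newcommand{\TT}{\mathcal T}
\newcommand{\UU}{\mathcal U}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the convergence of renormalisation\\
for analytic vector fields on the two-torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lopes Dias proved that the continued fraction renormalisations of an
analytic vector field on $\T^2$ converge geometrically to those of a
nearby constant field with the same winding ratio, if the slope is
Diophantine of order $\beta<1$. We give a short self-contained proof,
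which includes the construction of the operator. It uses one contraction
mapping and a seminorm on Fourier modes that the changes of basis preserve
exactly. For the same operator, the proof covers all Brjuno slopes and
gives the rate $e^{-cq_n}$, where $q_n$ are the denominators of the
convergents. This rate is optimal up to the value of $c$.
\end{abstract}

\section{Introduction}

Following Koch \cite{K}, Lopes Dias \cite{LD} defined a renormalisation
of analytic vector fields on $\T^2=\R^2/\Z^2$ near a constant field
$\omega_0$. Each step changes basis according to the continued fraction of
the slope $\alpha_0$ of $\omega_0$, eliminates the Fourier modes outside a
resonant cone of fixed width $\sigma$, and rescales time. His main result
\cite[Theorem 6.1]{LD} is the following.

\begin{quote}
Let $\rho>0$, and suppose that $|\alpha_0-p/q|>cq^{-2-\beta}$ for all
$p/q\in\mathbb Q$, where $c>0$ and $0\le\beta<1$. If $X_0$ is close enough
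to $\omega_0$ in the analytic norm $\|\cdot\|_\rho$ and has the same
winding ratio, then their renormalisations satisfy
$\|X_n-\omega_n\|_\rho<K\theta^n$, with $K>0$ and $0<\theta<1$.
\end{quote}

\paragraph{Known proofs and related results.}
The proof in \cite{LD} starts from an elimination theorem, proved in
\cite{LDKT} by a homotopy method. It then computes the derivative of each
step, bounds the quadratic remainders, estimates all products of
consecutive derivatives, and sums a variation of constants formula. The
restriction $\beta<1$ arises in this last step.

Later papers reach more frequencies. Lopes Dias \cite{LD06} proved local
analytic linearisation for Brjuno slopes by renormalisation. Khanin, Lopes
Dias and Marklof \cite{KLM} treated Diophantine vectors in any dimension.
Koch and Koci\'c \cite{KK} treated Brjuno vectors by a scheme without
continued fractions.

The simplest convergence argument that I know is in
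\cite[\S\S3--5]{LD08}, which builds on \cite{KLM}. It avoids second order
estimates by giving up some analyticity at each step. It still quotes the
homotopy theorem. It also uses a different operator, with a sequence of
cone widths $\sigma_n$ and a sequence of strip widths $\rho_n$, and it
requires the initial strip to be wider than a sum determined by the
frequency and the cones. The recent paper \cite{CLGMM} proves an explicit
linearisation theorem for Brjuno vectors, again with shrinking cones and a
sufficiently wide strip.

\paragraph{What is new.}
We keep the operator of \cite{LD}, with one fixed $\sigma$ and an arbitrary
$\rho>0$, and make two simplifications.
\begin{enumerate}
\item The change of variables and the new vector field are encoded in a
single unknown. Elimination then follows directly from the contraction
principle (Lemma~\ref{elim}), with no homotopy or Newton method.
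\item We add a multiple of $\lambda_n(k)=|q_{n-1}k_1-q_{n-2}k_2|$ to the
exponent in the norm. The change of basis carries $\lambda_n$ exactly to
$\lambda_{n+1}$, and $\lambda_n\ge q_n/2$ on nonzero resonant modes
(Lemma~\ref{cone}). These two facts replace the analysis of derivatives in
\cite{LD} and the choice of shrinking cones in \cite{LD08}.
\end{enumerate}
Convergence then follows from two scalar inequalities. The whole proof is
Sections~\ref{lemmas} and~\ref{proof}, and it quotes no result on
renormalisation or small divisors. To my knowledge, the Brjuno case and
the optimal rate are new for this operator.

Three ideas are borrowed. The contraction of the resonant cone comes from
\cite{K,LD}. The control of the mean by the winding ratio
(Lemma~\ref{mean}) comes from \cite[Lemma 8.2]{LD}. Trading analyticity for
smallness, instead of using quadratic convergence, is done in
\cite{KLM,LD08} and in R\"ussmann's version of KAM theory (see \cite{P}).

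\section{The operator and the theorem}

\paragraph{Norms.}
Vector fields are real and $\Z^2$-periodic. We write
$f=\sum_{k\in\Z^2}\hat f(k)e_k$, where $e_k(x)=e^{2\pi ik\cdot x}$. Let
$|k|=|k_1|+|k_2|$, and let $|v|_2$ be the Euclidean norm on $\C^2$, so that
$|k\cdot v|\le|k|\,|v|_2$. For a seminorm $N$ on $\R^2$, put
\[
 \|f\|_N=\sum_k|\hat f(k)|_2\,e^{N(k)},
\]
and similarly for complex scalar functions $\varphi$. Since $N$ is
subadditive, $\|\varphi f\|_N\le\|\varphi\|_N\|f\|_N$. A number $r\ge0$ in
the subscript stands for the seminorm $r|k|$. Thus $\|\cdot\|_\rho$ is the
usual analytic norm, $\|\cdot\|_{N+r}$ has weight $e^{N(k)+r|k|}$, and
$\sup|f|_2\le\|f\|_0\le\|f\|_N$. Throughout, fix
\[
 \rho>0,\qquad 0<\sigma\le\tfrac1{20},\qquad
 \delta=\rho/11,\qquad \eta=\min\{\delta/2,\,1/8\}.
\]

\paragraph{Change of basis.}
Let $\alpha_0>1$ be irrational. For $n\ge0$, put
\[
 a_n=\lfloor\alpha_n\rfloor,\qquad
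 \alpha_{n+1}=\frac1{\alpha_n-a_n},\qquad
 \omega_n=(1,\alpha_n),\qquad
 T_n=\begin{pmatrix}0&1\\1&a_n\end{pmatrix},
\]
and $q_n=a_nq_{n-1}+q_{n-2}$, where $q_{-2}=1$ and $q_{-1}=0$. Define
\[
 \TT_nX=\alpha_{n+1}T_n^{-1}\,X\circ T_n .
\]
Since $T_n\omega_{n+1}=\alpha_{n+1}\omega_n$, we have
$\TT_n\omega_n=\omega_{n+1}$.

\paragraph{Elimination.}
A mode $k\in\Z^2$ is \emph{$n$-resonant} if $|\omega_n\cdot k|\le\sigma|k|$.
A field is $n$-resonant if it has only such modes. An
\emph{$n$-elimination} for $X$ is a map $U=\id+u$, with $u$ real and
periodic, such that
\begin{itemize}
\item $u$ has no $n$-resonant modes, and
      $2\pi\sum_k|k|\,|\hat u(k)|_2\le\eta$;
\item the field $U^*X=(DU)^{-1}X\circ U$ is $n$-resonant.
\end{itemize}
The first condition bounds $Du$ by $\eta<1$, so $U$ is a diffeomorphism of
$\T^2$ isotopic to the identity. Lemma~\ref{elim} shows that $U$ exists and
is unique for $X$ near $\omega_n$. We write $\UU_nX=U^*X$.

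\paragraph{Renormalisation.}
The $n$-th step is
\[
 \RR_nX=\frac Yc,\qquad\text{where}\quad
 Y=\UU_{n+1}\TT_nX,\quad
 c=\frac{\omega_{n+1}\cdot\hat Y(0)}{|\omega_{n+1}|_2^2}.
\]
Given $X_0$, let $X_1=\RR_0\UU_0X_0$, and $X_{n+1}=\RR_nX_n$ for $n\ge1$.
Here $\UU_0$ is the initial adjustment of \cite[\S6]{LD}. It does nothing
if $X_0$ is already $0$-resonant.

We say that $X$ \emph{winds along} $\omega$ if some solution of
$\dot x=X(x)$ in $\R^2$ satisfies $|x(t)|_2\to\infty$ and
$x(t)/|x(t)|_2\to\omega/|\omega|_2$ as $t\to+\infty$. This holds whenever
$X$ has the same winding ratio as $\omega$.

\begin{theorem}
Suppose that $\alpha_0$ satisfies the Brjuno condition
$\sum_{n\ge0}q_n^{-1}\log q_{n+1}<\infty$. There are $\eps_0,C>0$ with the
following property. If $X_0$ winds along $\omega_0$ and
$\|X_0-\omega_0\|_\rho<\eps_0$, then every $X_n$ is defined and
\[
 \|X_n-\omega_n\|_\rho\le C\,e^{-\rho q_n/44}\,\|X_0-\omega_0\|_\rho
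 \qquad(n\ge0).
\]
\end{theorem}

Section~\ref{original} checks that this contains \cite[Theorem 6.1]{LD}
in full.

\section{Three lemmas}\label{lemmas}

\begin{lemma}\label{elim}
Let $N$ be any seminorm, and let $X=\omega_n+f$ with
$\mu:=\|f\|_{N+\delta}\le\sigma\eta/2$. Then $X$ has exactly one
$n$-elimination $U=\id+u$. It satisfies
\[
 \|U^*X-\omega_n\|_N\le2\mu,\qquad \|u\|_N\le\mu/\sigma .
\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the projection onto the $n$-resonant modes, and let
\[
 Lh=\sum_{|\omega_n\cdot k|>\sigma|k|}
 \frac{\hat h(k)}{2\pi i\,\omega_n\cdot k}\,e_k .
\]
Then $D(Lh)\,\omega_n=h-\Pi h$ and
$2\pi|k|\,|\widehat{Lh}(k)|_2\le|\hat h(k)|_2/\sigma$. Hence
\begin{equation}\label{L}
 2\pi\|Lh\|_N\le\|h\|_N/\sigma,\qquad
 \|D(Lh)\,g\|_N\le\|h\|_N\|g\|_N/\sigma .
\end{equation}
The equation $U^*X=\omega_n+g$ reads
\begin{equation}\label{conj}
 Du\,\omega_n+g=f\circ(\id+u)-Du\,g .
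\end{equation}
We want $\Pi u=0$ and $\Pi g=g$. The left side $h$ of \eqref{conj} then
determines both unknowns, by $u=Lh$ and $g=\Pi h$. So \eqref{conj} is the
fixed point equation
\[
 h=\Phi(h):=\sum_k\hat f(k)\,e_k\exp(2\pi i\,k\cdot Lh)\;-\;D(Lh)\,\Pi h .
\]

Consider the ball of real fields with $\|h\|_N\le\sigma\eta$. On it,
$\|2\pi k\cdot Lh\|_N\le\delta|k|/2$. By \eqref{L}, the power series of
$\exp$, and the inequality $y\le e^{y/2}$, the first term of $\Phi$ has
Lipschitz constant at most
\[
 \sum_k|\hat f(k)|_2\,e^{N(k)}\,\frac{|k|}{\sigma}\,e^{\delta|k|/2}
 \le\frac{\mu}{\sigma\delta}\le\frac14 .
\]
By \eqref{L}, the second term has Lipschitz constant at most
$2\eta\le\frac14$. Since $\Phi(0)=f$, we get
$\|\Phi(h)\|_N\le\mu+\frac12\|h\|_N$. Thus $\Phi$ is a contraction of the
ball into itself, and its fixed point satisfies $\|h\|_N\le2\mu$. The map
$U=\id+Lh$ is an $n$-elimination with the stated bounds.

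For uniqueness, let $U=\id+u$ be any $n$-elimination. Then
$\|f\circ U\|_0\le\mu$, and multiplication by $Du$ has norm at most $\eta$
for $\|\cdot\|_0$. In particular, $g=U^*X-\omega_n$ and
$h=Du\,\omega_n+g$ have finite norm $\|\cdot\|_0$. By \eqref{conj},
$\|h\|_0\le\mu+\eta\|h\|_0$, so $\|h\|_0\le\sigma\eta$. Hence $h$ is the
unique fixed point found above for $N=0$.
\end{proof}

\begin{lemma}\label{cone}
The seminorms $\lambda_n(k)=|q_{n-1}k_1-q_{n-2}k_2|$ satisfy
$\lambda_0(k)=|k_2|$ and
\[
 \lambda_{n+1}(T_nk)=\lambda_n(k)
\]
for all $k$. If $k\ne0$ is $n$-resonant, then $k_1k_2<0$,
\[
 |T_nk|\le\tfrac34|k|
 \qquad\text{and}\qquad
 \lambda_n(k)\ge\tfrac12q_n .
\]
\end{lemma}

\begin{proof}
The identity holds because
$q_nk_2-q_{n-1}(k_1+a_nk_2)=q_{n-2}k_2-q_{n-1}k_1$.

Let $k\ne0$ be $n$-resonant. Then $k_1k_2<0$, since otherwise
$|\omega_n\cdot k|\ge|k|$. Also
\begin{equation}\label{res}
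 \alpha_n|k_2|\le|k_1|+\sigma|k| .
\end{equation}
Put $y=\alpha_n-a_n\in(0,1)$. Then $T_nk=(k_2,\ \omega_n\cdot k-yk_2)$ and
$1+y\le\frac23(1+\alpha_n)$. By \eqref{res},
\[
 |T_nk|\le\tfrac23(1+\alpha_n)|k_2|+\sigma|k|
 \le\bigl(\tfrac23(1+\sigma)+\sigma\bigr)|k|\le\tfrac34|k| .
\]
Since $|k_2|\ge1$, \eqref{res} also gives
$|k_1|\ge(\alpha_n-\sigma)/(1+\sigma)\ge a_n/2$. As $k_1$ and $k_2$ have
opposite signs, $\lambda_n(k)=q_{n-1}|k_1|+q_{n-2}|k_2|\ge q_n/2$.
\end{proof}

\begin{lemma}\label{mean}
Suppose that $X=\omega+f$ winds along $\omega$, and that the mean
$v=\hat f(0)$ is orthogonal to $\omega$. Then $|v|_2\le\|f-v\|_0$.
\end{lemma}

\begin{proof}
Otherwise $v\cdot X\ge b:=|v|_2\,(|v|_2-\|f-v\|_0)>0$ everywhere. Every
orbit then has $v\cdot x(t)\ge bt+O(1)$ and $|x(t)|_2=O(t)$. So
$v\cdot x(t)/|x(t)|_2$ cannot tend to $v\cdot\omega/|\omega|_2=0$.
\end{proof}

\section{Proof of the theorem}\label{proof}

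Let $\eps=\|X_0-\omega_0\|_\rho\le\sigma\eta/2$. Put
$f_0=\UU_0X_0-\omega_0$, and put $f_n=X_n-\omega_n$ for $n\ge1$ whenever
$X_n$ is defined. Each $f_n$ is $n$-resonant. For $s\ge0$, let
\[
 E_0(s)=\|f_0\|_{(\rho-2\delta)+s\lambda_0},\qquad
 E_n(s)=\|f_n\|_{\rho+s\lambda_n}\quad(n\ge1).
\]
These functions are nondecreasing in $s$. By Lemma~\ref{elim},
$E_0(\delta)\le\|f_0\|_{\rho-\delta}\le2\eps$. Put
$M_n=8\alpha_n\alpha_{n+1}$.

\paragraph{The cost of one step.}
\emph{If $M_nE_n(s)\le\sigma\eta$, then $X_{n+1}$ is defined and}
\begin{equation}\tag{A}\label{A}
 E_{n+1}(s)\le M_nE_n(s).
\end{equation}
Indeed, $e_k\circ T_n=e_{T_nk}$, the matrix $T_n^{-1}$ has Euclidean
operator norm at most $a_n+1\le2\alpha_n$, and
$\frac34(\rho+\delta)=\rho-2\delta$. So Lemma~\ref{cone} gives
\[
 \|\TT_nf_n\|_{\rho+\delta+s\lambda_{n+1}}\le\tfrac14M_nE_n(s).
\]
By Lemma~\ref{elim}, the field
$Y=\UU_{n+1}(\omega_{n+1}+\TT_nf_n)=\omega_{n+1}+g$ is defined, and
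\[
 \|g\|_{\rho+s\lambda_{n+1}}\le\tfrac12M_nE_n(s)\le\tfrac12 .
\]
The time factor $c$ therefore satisfies $|c-1|\le|\hat g(0)|_2\le\frac12$.
Finally, $cf_{n+1}=g-(c-1)\omega_{n+1}$ is obtained from $g$ by projecting
its mean orthogonally onto $\omega_{n+1}^\perp$. This does not increase the
norm, and \eqref{A} follows.

\paragraph{The gain from lowering $s$.}
\emph{If $n\ge1$ and $X_1,\dots,X_n$ were obtained by such steps, then}
\begin{equation}\tag{B}\label{B}
 E_n(s-t)\le2e^{-tq_n/2}E_n(s)\qquad(0\le t\le s).
\end{equation}
Indeed, an elimination moves orbits by a bounded distance, $\TT_j$ maps
them by $T_j^{-1}$, and all time factors are positive. So $X_n$ winds along
$\omega_n$. The mean of $f_n$ is orthogonal to $\omega_n$, so by
Lemma~\ref{mean} it contributes at most half of $E_n(s-t)$. On every other
mode of $f_n$ we have $\lambda_n\ge q_n/2$, by Lemma~\ref{cone}. This
proves \eqref{B}.

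\paragraph{Iteration.}
Let $t_n=2q_n^{-1}\log(2M_n)$, so that $2e^{-t_nq_n/2}=1/M_n$. For $n\ge1$
we have $\alpha_n\le2a_n\le2q_n$ and $q_{n+1}\ge2$. Hence
$2M_n\le64q_{n+1}^2\le q_{n+1}^8$, and the Brjuno condition gives
$\sum t_n<\infty$. Choose $m\ge1$ with $\sum_{n\ge m}t_n\le\delta/2$, and
put
\[
 M=M_0\cdots M_{m-1},\qquad
 \eps_0=\frac{\sigma\eta}{2M},\qquad
 s_n=\delta-\sum_{m\le j<n}t_j\ \ge\ \frac\delta2 .
\]
Let $\eps<\eps_0$. We claim that every $X_n$ is defined and that
\begin{equation}\label{bounded}
 E_n(s_n)\le2M\eps\le\sigma\eta .
\end{equation}
For $n\le m$ we have $s_n=\delta$, and the claim follows from
$E_0(\delta)\le2\eps$ by repeated use of \eqref{A}. If it holds for some
$n\ge m$, then \eqref{B} gives $M_nE_n(s_{n+1})\le E_n(s_n)\le2M\eps$, and
\eqref{A} gives the claim for $n+1$.

Apply \eqref{B} once more, with $s=t=s_n$. For $n\ge1$,
\[
 \|X_n-\omega_n\|_\rho=E_n(0)\le4M\eps\,e^{-\delta q_n/4}
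 =4M\eps\,e^{-\rho q_n/44}.
\]
The theorem follows with $C=\max\{4M,e^{\rho/44}\}$. \qed

\section{The original statement}\label{original}

We compare the conventions above with those of \cite{LD}.

\emph{Norm and frequency.}
The norm in \cite{LD} measures Fourier coefficients in $\ell^1$, which
changes it by a factor of at most $\sqrt2$. The hypothesis on the winding
ratio concerns a flow on $\T^2$, hence a real field. As in
\cite[\S\S6, 8]{LD}, a reflection and an exchange of coordinates, used if
needed, bring any vector of irrational slope to the form
$\ell(1,\alpha_0)$ with $\alpha_0>1$. They preserve the norms and the
Diophantine classes. Replacing $X(x)$ by
$\ell^{-1}X(\operatorname{sign}(\ell)\,x)$ and $\sigma$ by $\sigma/|\ell|$
then conjugates the scheme to the one with $\ell=1$. The proof in
\cite[Proposition 8.1]{LD} requires $\sigma/|\ell|<1/35$, which is inside
our range.

\emph{Arithmetic and rate.}
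If $\alpha_0$ is Diophantine of any order $\beta$, its convergents satisfy
\[
 cq_n^{-2-\beta}<|\alpha_0-p_n/q_n|<1/(q_nq_{n+1}).
\]
So $q_{n+1}<q_n^{1+\beta}/c$. Since $q_n$ grows at least geometrically, the
Brjuno condition holds. Since $q_n\ge n$, the theorem gives the bound
$K\theta^n$ with $\theta=e^{-\rho/44}$.

\emph{Domain and operator.}
In \cite{LD} the $n$-th step is defined on a ball around $\omega_n$ whose
radius is at least a constant times $1/(\alpha_n\alpha_{n+1})$. For $n\ge1$
we have $\alpha_n\alpha_{n+1}\le4q_{n+1}^2=e^{o(q_n)}$. So our iterates lie
in these balls once $\eps$ is small. The coordinate change used there is
constructed in \cite{LDKT} as $\id+u$, with $u$ non-resonant. The Fourier
norm of $Du$ is at most a constant times the size of the perturbation
divided by $\sigma$ (see \cite[\S4]{LD08} for an explicit bound). For small
$\eps$ it is therefore an elimination in our sense, and it equals ours by
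the uniqueness in Lemma~\ref{elim}. We included the factor $\alpha_{n+1}$
in $\TT_n$. This does not change the equation for $u$, and the factor
cancels in the time rescaling. So the iterates are those of \cite{LD}.

\section{Two complements}

Neither result in this section is needed for the theorem. We keep its
hypotheses, and implied constants depend only on $\alpha_0$, $\rho$ and
$\sigma$. The first result shows that the rate is optimal up to the
constant in the exponent.

\begin{proposition}
There is $C'>0$ such that, for every $n\ge1$, there are fields
$X_0\ne\omega_0$ arbitrarily close to $\omega_0$ that wind along $\omega_0$
and satisfy
$\|X_n-\omega_n\|_\rho\ge e^{-C'q_n}\|X_0-\omega_0\|_\rho$.
\end{proposition}

\begin{proof}
Let $d=\lceil1/\sigma\rceil$. The mode
$k^{(n)}=(\lfloor d\alpha_n\rfloor,-d)$ is $n$-resonant. For $0\le j<n$,
put $k^{(j)}=T_j^{-1}k^{(j+1)}$. If $k^{(j+1)}$ is $(j+1)$-resonant, its
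coordinates have opposite signs, so $|k^{(j)}|\ge|k^{(j+1)}|$. Also
$\omega_j\cdot k^{(j)}=\omega_{j+1}\cdot k^{(j+1)}/\alpha_{j+1}$. By
downward induction, each $k^{(j)}$ is $j$-resonant. By Lemma~\ref{cone},
$|k_2^{(0)}|=\lambda_n(k^{(n)})\le2dq_n$. Resonance then gives
$|k^{(0)}|=O(q_n)$.

For small $b>0$, take $X_0=(1+b\cos(2\pi k^{(0)}\cdot x))\,\omega_0$. Up to
step $n$, all eliminations are the identity and all time factors are $1$.
So $X_n=(1+b\cos(2\pi k^{(n)}\cdot x))\,\omega_n$. Thus
$\|X_n-\omega_n\|_\rho\ge b$, while
$\|X_0-\omega_0\|_\rho=b\,|\omega_0|_2\,e^{\rho|k^{(0)}|}$.
\end{proof}

The second result is the known local linearisation theorem for Brjuno
slopes, which is the goal of \cite{LD06}. It follows from
\eqref{bounded}, because the extra weight controls a fixed strip in the
original coordinates.

\begin{proposition}
If $\eps=\|X_0-\omega_0\|_\rho$ is small enough, there is a real-analytic
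diffeomorphism $H$ of $\T^2$ such that $H^*X_0$ is a positive constant
multiple of $\omega_0$.
\end{proposition}

\begin{proof}
Let $U_n=\id+u_n$ $(n\ge0)$ and $c_n$ $(n\ge1)$ be the elimination and the
time factor used to form $f_n$. Put
\[
 P_n=T_0\cdots T_{n-1},\qquad
 w_n=P_n\,u_n\circ P_n^{-1},\qquad
 H_n=(\id+w_0)\circ\dots\circ(\id+w_n),
\]
with $P_0=I$. The entries of $P_n$ are $O(q_n)$, and
$P_n\omega_n=\alpha_1\cdots\alpha_n\,\omega_0$. Since
$H_n\circ P_n=U_0\circ T_0\circ U_1\circ\dots\circ T_{n-1}\circ U_n$,
\begin{equation}\label{H}
 H_n^*X_0=c_1\cdots c_n
 \Bigl(\omega_0+\frac{P_n\,f_n\circ P_n^{-1}}{\alpha_1\cdots\alpha_n}\Bigr).
\end{equation}

For $n\ge1$, write $e_k\circ P_n^{-1}=e_l$. Then $|l_2|=\lambda_n(k)$ by
Lemma~\ref{cone}, and
$|\omega_0\cdot l|=|\omega_n\cdot k|/(\alpha_1\cdots\alpha_n)\le|k|$.
So $|l|\le|k|+2\alpha_0\lambda_n(k)$. With $r=\delta/(8\alpha_0)$, this
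gives $r|l|\le\rho|k|+\frac\delta4\lambda_n(k)$. Use the bound on $u$ from
Lemma~\ref{elim} in the proof of \eqref{A}, with $s=\delta/4$, and then
apply \eqref{B} and \eqref{bounded}. We obtain
\[
 \|w_{n+1}\|_r+|c_{n+1}-1|=O\bigl(q_{n+1}M_nE_n(\delta/4)\bigr)
 =O\bigl(\eps\,q_{n+1}^3e^{-\delta q_n/8}\bigr).
\]
Also $\|w_0\|_r\le\eps/\sigma$. As $\log q_{n+1}=o(q_n)$, both
$\sum\|w_n\|_r$ and $\sum|c_n-1|$ are $O(\eps)$.

On the strip $S_r=\{x\in\C^2:|\operatorname{Im}x|_2<r/2\pi\}$ we have
$|w_n|_2\le\|w_n\|_r$. So for small $\eps$, each $H_n$ is defined on
$S_{r/2}$, and $H_n-\id=O(\eps)$ there. By Cauchy's estimate,
$DH_n=I+O(\eps)$ on $S_{r/3}$. Hence $H_n-H_{n-1}=O(\|w_n\|_r)$ on
$S_{r/4}$. The $H_n$ therefore converge there to an analytic map $H$ with
$DH=I+O(\eps)$, which induces a diffeomorphism of $\T^2$. By the theorem,
the last term in \eqref{H} tends to $0$ uniformly on $\R^2$. So
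$H^*X_0=\bigl(\prod_{n\ge1}c_n\bigr)\,\omega_0$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CLGMM}
N.~Chevallier, J.~Lopes Dias, J.~P.~Gaiv\~ao, A.~Marnat and
N.~Moshchevitin, \emph{Brjuno condition through best approximations and the
linearization problem}, arXiv:2607.25610 (2026).

\bibitem{KLM}
K.~Khanin, J.~Lopes Dias and J.~Marklof, \emph{Multidimensional continued
fractions, dynamical renormalization and KAM theory}, Comm. Math. Phys.
\textbf{270} (2007), 197--231.

\bibitem{K}
H.~Koch, \emph{A renormalization group for Hamiltonians, with applications
to KAM tori}, Ergodic Theory Dynam. Systems \textbf{19} (1999), 475--521.

\bibitem{KK}
H.~Koch and S.~Koci\'c, \emph{A renormalization group approach to
quasiperiodic motion with Brjuno frequencies}, Ergodic Theory Dynam.
Systems \textbf{30} (2010), 1131--1146.

\bibitem{LDKT}
J.~Lopes Dias, \emph{Renormalisation of flows on the multidimensional torus
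close to a KT frequency vector}, Nonlinearity \textbf{15} (2002), 647--664;
arXiv:math/0105066.

\bibitem{LD}
J.~Lopes Dias, \emph{Renormalisation scheme for vector fields on $\T^2$
with a diophantine frequency}, Nonlinearity \textbf{15} (2002), 665--679;
arXiv:math/0105067. Numbering refers to the arXiv version.

\bibitem{LD06}
J.~Lopes Dias, \emph{Brjuno condition and renormalization for Poincar\'e
flows}, Discrete Contin. Dyn. Syst. \textbf{15} (2006), 641--656.

\bibitem{LD08}
J.~Lopes Dias, \emph{Local conjugacy classes for analytic torus flows},
J.~Differential Equations \textbf{245} (2008), 468--489; arXiv:0711.2391.
Numbering refers to the arXiv version.

\bibitem{P}
J.~P\"oschel, \emph{KAM \`a la R}, Regul. Chaotic Dyn. \textbf{16} (2011),
17--23.

\end{thebibliography}

\end{document}
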